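\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}

\title[Stable varifolds in conformal spheres]{Stable varifolds in conformal spheres\\ and the Lawson--Simons conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

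\begin{document}

\begin{abstract}
We prove the Lawson--Simons conjecture for conformal spheres of dimension $n\ge3$: if the sectional curvature lies in $(3-2\sqrt2,1]$, there are no stable varifolds of any dimension $1\le k\le n-1$. Nonnegative sectional curvature suffices for $k\le n-2$, and nonnegative scalar curvature for $k\le\frac n2-1$. Outside the conformal class, we show that the version of the conjecture with pointwise pinching is false, for every pinching constant less than $1$.
\end{abstract}

\maketitle

\section{Introduction}

A closed minimal $k$-submanifold of a compact Riemannian manifold $M^n$ is \emph{stable} if the second variation of its $k$-volume is nonnegative. By deforming along flows of vector fields on $M$, one extends this notion to singular objects, namely integral cycles and varifolds (see Section~\ref{sec:notation}). A manifold without stable $k$-varifolds has no stable integral $k$-cycles, and no closed stable minimal $k$-submanifolds, embedded or immersed.

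The Lawson--Simons conjecture \cite{LS} predicts that no such stable objects, of dimension $1\le k\le n-1$, exist when $M$ is simply connected and $\frac14$-pinched. The hypothesis has two readings. We call $M$ \emph{globally $\delta$-pinched} if, after scaling, its sectional curvature satisfies $\delta<K\le1$. This is the classical reading, used for instance in \cite{Chen}. We call $M$ \emph{pointwise $\delta$-pinched} if $0<\delta\max K<\min K$ at each point, the extrema being taken over the two-planes at that point. This is the reading of Franz and Trinca \cite{FT}.

We study the problem in \emph{conformal spheres}, that is, for metrics on $S^n$ conformal to the round one. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(S^n,g)$, $n\ge3$, be a conformal sphere.
\begin{enumerate}
\item If $K\ge0$, there are no stable $k$-varifolds for $1\le k\le n-2$.
\item If the Schouten tensor is nonnegative, in particular if $g$ is pointwise $\frac12$-pinched, there are no stable $k$-varifolds for $1\le k\le n-1$.
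\item If $g$ is globally $(3-2\sqrt2)$-pinched, there are no stable $k$-varifolds for $1\le k\le n-1$.
\end{enumerate}
\end{theorem}

Note that $3-2\sqrt2=0.171\ldots<\frac14$. By Kuiper's theorem \cite{Kuiper}, a compact, simply connected, locally conformally flat manifold is a conformal sphere. Moreover, a closed embedded hypersurface of $S^n$ is two-sided, so it cannot be stable if $\Ric>0$. This gives two consequences.

\begin{corollary}\label{cor:main}
Let $M^n$, $n\ge3$, be compact, simply connected and locally conformally flat.
\begin{enumerate}
\item If $\frac14<K\le1$, then $M$ has no stable $k$-varifolds for $1\le k\le n-1$. Thus the classical Lawson--Simons conjecture holds for these manifolds.
\item If $K>0$, then $M$ has no closed embedded stable minimal submanifolds of any dimension $1\le k\le n-1$.
\end{enumerate}
\end{corollary}

As the codimension grows, much weaker curvature conditions are enough.

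\begin{theorem}\label{thm:weak}
Let $(S^n,g)$ be a conformal sphere, let $k\ge1$ and suppose that $m=n-k\ge2$. There are no stable $k$-varifolds if one of the following holds:
\begin{enumerate}
\item the sum of the $m$ smallest eigenvalues of the Schouten tensor is everywhere nonnegative;
\item $\Ric\ge0$ and $k\le(m-1)(m-2)$;
\item $\scal\ge0$ and $k\le\frac n2-1$.
\end{enumerate}
\end{theorem}

Finally, conformal flatness cannot be replaced by any amount of pointwise pinching.

\begin{theorem}\label{thm:counter}
For every $n\ge2$ and $\delta\in(0,1)$, there is a smooth pointwise $\delta$-pinched metric on $S^n$ with a stable integral $1$-cycle. The cycle is a single simple closed geodesic if $n$ is odd. It is a union of two simple closed geodesics if $n\ge4$ is even, and of four if $n=2$.
\end{theorem}

In particular, the conjecture as formulated in \cite{FT} fails in every odd dimension $n\geq3$.

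\begin{remark}
In Corollary~\ref{cor:main}(ii) one cannot allow $K\ge0$: a cylinder closed by two rotationally symmetric convex caps is a conformal sphere, and its cross-sections are stable. Theorem~\ref{thm:weak}(iii) is optimal up to one value of $k$, since it fails for all $\frac n2<k<n$ (Remark~\ref{rem:scal}).
\end{remark}

\subsection{Previous results}
The round sphere was treated by Simons \cite{Simons} for submanifolds, and by Lawson and Simons \cite{LS} for currents and varifolds. We recall the later work closest to ours, and refer to \cite{FT} for a wider account.
\begin{itemize}
\item \emph{Conformal spheres.} Franz and Trinca \cite[Theorem 1.1]{FT} excluded closed stable minimal submanifolds of dimension $2\le k\le n-\delta^{-1}$ under pointwise $\delta$-pinching. Chen \cite[Corollary 1.8]{Chen} weakened the hypothesis to $K\ge0$ and reached the range $2\le k\le n-2$, together with $k=1$ when $3\le n\le5$. So the new cases of Theorem~\ref{thm:main}(i) are geodesics for $n\ge6$ and singular objects. Neither paper treats codimension one. A free boundary analogue is proved in \cite{CST}.
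\item \emph{Nearly round metrics.} Howard and Wei \cite{HW} proved the conjecture in a $C^2$-neighbourhood of the round metric. Howard \cite{Howard} proved it for a pinching constant depending on $n$ and $k$. By Theorem~\ref{thm:counter}, such a result requires global pinching when $k=1$.
\item \emph{Stable examples in positive curvature.} Ziller \cite{Ziller} found stable closed geodesics in Berger three-spheres with pinching constant below $\frac15$. Cheng \cite{Cheng} constructed stable geodesic nets in convex hypersurfaces of dimension at least three.
\end{itemize}

\subsection{Heuristics and further developments}
A closed geodesic is stable when its normal holonomy outweighs the curvature along it. Pointwise pinching lets the whole curvature tensor become very small along a curve, so that even a slight holonomy wins. In a conformal sphere the same thing cannot happen, because the curvature along a stationary varifold is tied to the conformal factor by an integral identity.

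Two main questions are not settled here. The first is the globally pinched conjecture for general metrics, which Theorem~\ref{thm:counter} does not affect. The second is whether, for $n\ge3$, positive curvature alone rules out stable $(n-1)$-varifolds in a conformal sphere, such as one-sided immersed hypersurfaces. We do not know this even under pointwise $\frac14$-pinching. For $n=2$, where every metric is conformally round, Theorem~\ref{thm:counter} shows that the answer is negative.

\subsection{Idea of the proofs and structure of the paper}
Following \cite{LS}, we sum the second variation over a family of vector fields. The first family consists of the conformal gradient fields of the round sphere, rescaled as in \cite{FT} and weighted by a power of the conformal factor as in \cite{Chen}. We combine the resulting trace with the divergence identity used in those papers. Chen chooses the combination so that the normal derivative of the conformal factor cancels. We keep this term, with a favourable sign, and Theorem~\ref{thm:weak} follows.

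In codimension one that sign is not available, and two further ideas are needed. If the Schouten tensor is nonnegative, a convexity argument finds a M\"obius transformation after which the bad term is small enough. Under global pinching we use a different, infinite family of fields. It is obtained by mapping the sphere into hyperbolic space, and hyperbolic space into a Hilbert space.

Sections~\ref{sec:notation} and~\ref{sec:prelim} contain the notation and the conformal geometry we need. The two traces are computed in Section~\ref{sec:second}, and Theorems~\ref{thm:main} and~\ref{thm:weak} are proved in Section~\ref{sec:proof}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}.

\section{Setting and notation}\label{sec:notation}

Let $(M^n,g)$ be a compact Riemannian manifold, let $1\le k\le n-1$ and set $m=n-k$.
\begin{itemize}
\item Connections, gradients, Hessians, norms and traces refer to $g=\ip\cdot\cdot$ unless marked otherwise. Symmetric two-tensors are identified with endomorphisms.
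\item The sign of the curvature tensor is such that $R(X,Y,X,Y)=K(X,Y)$ for orthonormal $X,Y$.
\item Given a $k$-plane $\pi\subset T_pM$, we let $\{E_i\}_{i=1}^k$ and $\{E_r\}_{r=k+1}^n$ be orthonormal bases of $\pi$ and $\pi^\perp$. The indices $i,j,l$ are tangential and $r$ is normal. The components of a vector in $\pi$ and $\pi^\perp$ are $X^\top$ and $X^\perp$.
\item We write $\dv_\pi X=\sum_i\ip{\nabla_{E_i}X}{E_i}$ and $\tr_\pi S=\sum_iS(E_i,E_i)$, and similarly $\tr_{\pi^\perp}S$.
\item A \emph{$k$-varifold} $V$ is a nonzero finite Radon measure on the bundle of $k$-planes of $M$. No rectifiability is assumed.
\end{itemize}

The first and second derivatives of the mass of $V$ along the flow of a smooth vector field $X$ are $\int\dv_\pi X\,dV$ and $\int\big(\dv_\pi(\nabla_XX)+q^\pi(X)\big)\,dV$, where
\begin{equation}\label{eq:q}
\begin{split}
q^\pi(X)={}&\sum_i|(\nabla_{E_i}X)^\perp|^2+(\dv_\pi X)^2-\sum_{i,j}\ip{\nabla_{E_i}X}{E_j}\ip{\nabla_{E_j}X}{E_i}\\
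&-\sum_iR(X,E_i,X,E_i).
\end{split}
\end{equation}
These are the standard variation formulas; cf.\ \cite{LS}. The varifold is \emph{stationary} if the first derivative vanishes for all $X$. It is \emph{stable} if it is stationary and
\[
Q(X):=\int q^\pi(X)\,dV\ge0\qquad\text{for all }X.
\]
An integral cycle is stable if its associated varifold is. A closed immersed stable minimal submanifold defines a stable varifold.

In Sections~\ref{sec:prelim}--\ref{sec:proof} we assume that $n\ge3$, that $M=S^n\subset\R^{n+1}$, and that $g=e^{2f}g_0$, where $g_0$ is the round metric. We set $\theta=\nabla f$, and we denote Euclidean inner products by a dot.

\section{Preliminaries in conformal geometry}\label{sec:prelim}

The \emph{Schouten tensor} $P$ is defined by $\Ric=(n-2)P+(\tr P)g$, so that $\scal=2(n-1)\tr P$. We use the following standard formulas.

\begin{proposition}[{cf.\ \cite[Theorem 1.159]{Besse}}]\label{prop:conf}
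In the setting above:
\begin{enumerate}
\item $\nabla_YZ=\nabla^0_YZ+Y(f)Z+Z(f)Y-\ip YZ\theta$, where $\nabla^0$ is the connection of $g_0$;
\item for every metric $\hat g$ and function $v$, one has $P_{e^{2v}\hat g}=P_{\hat g}-\Hess_{\hat g}v+dv\otimes dv-\frac12|dv|^2_{\hat g}\,\hat g$;
\item $K(X,Y)=P(X,X)+P(Y,Y)$ for orthonormal $X,Y$, since the Weyl tensor vanishes.
\end{enumerate}
\end{proposition}

Applying (ii) to $g_0=e^{-2f}g$, whose Schouten tensor is $\frac12g_0$, gives
\begin{equation}\label{eq:hessf}
\Hess f=-P-df\otimes df+\tfrac12\big(e^{-2f}+|\theta|^2\big)g.
\end{equation}

Next we recall the classical light cone model, which goes back to Brinkmann \cite{Brinkmann}. Equip $\R\times\R^{n+1}$ with the Lorentz product $\ip{(s,x)}{(t,y)}=-st+x\cdot y$. Hyperbolic space $\HH^{n+1}$ is the set of future-directed vectors $T$ with $\ip TT=-1$. The map
\[
\varphi(x)=e^{f(x)}(1,x),\qquad x\in S^n,
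\]
is an isometric embedding of $(S^n,g)$ into the light cone. Its normal planes are Lorentzian and contain $\varphi$. Hence there is a unique normal field $\psi$ with $\ip\psi\psi=0$ and $\ip\varphi\psi=-1$. It is smooth and future-directed.

\begin{lemma}\label{lem:structure}
We have $\Hess\varphi(Y,Z)=-P(Y,Z)\varphi+\ip YZ\psi$ and $d\psi=-d\varphi\circ P$.
\end{lemma}

\begin{proof}
The Hessian of $\varphi$ is normal, and $\ip{\Hess\varphi}{\varphi}=-g$. Thus $\Hess\varphi=S\varphi+g\psi$ for a symmetric tensor $S$. The Gauss equation gives $K(X,Y)=-S(X,X)-S(Y,Y)$ for orthonormal $X,Y$. As $n\ge3$, Proposition~\ref{prop:conf}(iii) forces $S=-P$. The vector $d\psi(Y)$ is orthogonal to $\varphi$ and $\psi$, and $\ip{d\psi(Y)}{d\varphi(Z)}=-\ip{\psi}{\Hess\varphi(Y,Z)}=-P(Y,Z)$.
\end{proof}

The function $f$ changes when $g$ is pulled back by a M\"obius transformation. The next two results use this freedom.

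\begin{lemma}\label{lem:twopoint}
If $P\ge0$, then $-\ip{\psi(p)}{\varphi(x)}\le1$ for all $p,x\in S^n$.
\end{lemma}

\begin{proof}
Write $\psi(p)=b(1,z)$ with $b>0$ and $z\in S^n$, and set
\[
h(x)=-\ip{\psi(p)}{\varphi(x)}=b\,e^{f(x)}(1-z\cdot x).
\]
Then $h(p)=1$, $dh_p=0$ and $h(z)=0$. By stereographic projection, $S^n\setminus\{z\}$ with the metric $\hat g=h^{-2}g=b^{-2}(1-z\cdot x)^{-2}g_0$ is isometric to $\R^n$. Let $u=1/h$. Proposition~\ref{prop:conf}(ii), applied to $g=u^{-2}\hat g$, gives
\[
0\le P=\frac{\Hess_{\hat g}u}{u}-\frac{|du|_{\hat g}^2}{2u^2}\,\hat g .
\]
So $u$ is a convex function on $\R^n$ with a critical point at $p$. Therefore $u\ge u(p)=1$.
\end{proof}

\begin{proposition}\label{prop:gauge}
If $P\ge0$, then after pulling $g$ back by a M\"obius transformation we have $|\theta|<e^{-f}$ everywhere.
\end{proposition}

\begin{proof}
The function $T\mapsto\max_x\big(-\ip{\varphi(x)}T\big)$ is continuous on $\HH^{n+1}$ and tends to infinity at infinity, so it has a minimum point. Time-preserving Lorentz transformations act on the rays of the light cone by M\"obius transformations. After applying one, we may assume that the minimum point is $T=(1,0)$. Set $w=-\ip\varphi T=e^f$, $W=\max w$ and $s=-\ip\psi T$.

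The origin lies in the convex hull of the compact set $\{w=W\}\subset S^n$. Otherwise some unit vector $v$ satisfies $v\cdot x>0$ on this set. For small $t>0$, the function
\[
-\ip{\varphi(x)}{(\cosh t,v\sinh t)}=w(x)\big(\cosh t-(v\cdot x)\sinh t\big)
\]
would then have maximum less than $W$, against the choice of $T$.

It follows that $WT$ is a convex combination of values of $\varphi$. By Lemma~\ref{lem:twopoint}, $Ws\le1$ everywhere. On the other hand $T=s\varphi+w\psi-d\varphi(\nabla w)$, so $\ip TT=-1$ reads
\[
|\nabla w|^2=2sw-1\le\frac{2w}{W}-1 .
\]
Thus $|\nabla w|<1$ where $w<W$, while $\nabla w=0$ where $w=W$. Since $\nabla w=e^f\theta$, we are done.
\end{proof}

The last ingredient is an explicit form of the fact, due to Faraut and Harzallah \cite{FH}, that $\log\cosh d$ is a kernel of negative type on hyperbolic space.

\begin{lemma}\label{lem:hilbert}
There is a smooth isometric immersion $F$ of $\HH^{n+1}$ into a separable Hilbert space $\mathcal H$ whose second fundamental form satisfies $|A_F(Y,Z)|^2=|Y|^2|Z|^2+\ip YZ^2$.
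\end{lemma}

\begin{proof}
We use the Klein model on the unit ball of $\R^{n+1}$, in which
\[
\cosh d(y,z)=\frac{1-y\cdot z}{\sqrt{(1-|y|^2)(1-|z|^2)}}.
\]
Let $\mathcal H=\bigoplus_{j\ge1}(\R^{n+1})^{\otimes j}$ and $F(y)=(y^{\otimes j}/\sqrt j)_{j\ge1}$. This power series defines a smooth map on the ball. We have $\ip{F(y)}{F(z)}=-\log(1-y\cdot z)$, and hence
\[
|F(y)-F(z)|^2=2\log\cosh d(y,z).
\]
Inner products of derivatives of $F$ are obtained by differentiating this identity in $y$ and in $z$. They are therefore unchanged when $F$ is precomposed with an isometry, and it suffices to check the claims at $y=0$. There the Klein metric is Euclidean to first order, $dF(Y)=(Y,0,\dots)$, and $\Hess F(Y,Z)=\big(0,(Y\otimes Z+Z\otimes Y)/\sqrt2,0,\dots\big)$. Both claims follow.
\end{proof}

\section{Second variation of the \texorpdfstring{$k$}{k}-volume in a conformal sphere}\label{sec:second}

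We now sum $q^\pi$ over two families of vector fields. To define the first, fix $a\in\R$. For $v\in\R^{n+1}$ let
\[
W_v(x)=v-(v\cdot x)x,\qquad X_v=e^{(a-1)f}W_v .
\]
We denote by $\tr_aq^\pi$ and $\tr_aQ$ the traces of the quadratic forms $v\mapsto q^\pi(X_v)$ and $v\mapsto Q(X_v)$ on $\R^{n+1}$.

\begin{lemma}\label{lem:pointwise}
For every $k$-plane $\pi$,
\begin{align*}
e^{-2af}\tr_aq^\pi={}&k(k-1)e^{-2f}+k^2|\theta^\perp|^2+\big(ma^2+(k-1)(k-2+4a)\big)|\theta^\top|^2\\
&-(m+2k-2)\tr_\pi P-k\tr_{\pi^\perp}P .
\end{align*}
\end{lemma}

\begin{proof}
Put $U=e^{-f}W_v$, so that $X_v=e^{af}U$. From $\nabla^0_YW_v=-(v\cdot x)Y$ and Proposition~\ref{prop:conf}(i), we get
\[
e^{-af}\nabla_YX_v=\big(\ip U\theta-e^{-f}v\cdot x\big)Y-\ip UY\theta+a\ip\theta YU .
\]
Let $p$ be the base point of $\pi$. We compute the trace in the orthonormal basis $p,e^{f}E_1,\dots,e^{f}E_n$ of $\R^{n+1}$. We write $\theta_i$ and $\theta_r$ for the components of $\theta$.

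For $v=p$ we have $U(p)=0$ and $e^{-af}\nabla_{E_i}X_v=-e^{-f}E_i$. By \eqref{eq:q},
\[
e^{-2af}q^\pi(X_v)=k(k-1)e^{-2f}.
\]

For $v=e^fE_r$ we have $U(p)=E_r$ and $e^{-af}\nabla_{E_i}X_v=\theta_rE_i+a\theta_iE_r$. Hence
\[
e^{-2af}q^\pi(X_v)=a^2|\theta^\top|^2+k(k-1)\theta_r^2-\sum_iK(E_i,E_r).
\]

For $v=e^fE_l$ we have $U(p)=E_l$ and $e^{-af}\nabla_{E_i}X_v=\theta_lE_i-\delta_{il}\theta+a\theta_iE_l$. The tangential components form the matrix $L_{ij}=\theta_l\delta_{ij}-\delta_{il}\theta_j+a\theta_i\delta_{lj}$, for which
\[
\tr L=(k-1+a)\theta_l,\qquad \tr(L^2)=(k-1+2a+a^2)\theta_l^2-2a|\theta^\top|^2 .
\]
Therefore
\[
e^{-2af}q^\pi(X_v)=|\theta^\perp|^2+(k-2)(k-1+2a)\theta_l^2+2a|\theta^\top|^2-\sum_{i\ne l}K(E_i,E_l).
\]
Adding these contributions and using Proposition~\ref{prop:conf}(iii) gives the statement.
\end{proof}

\begin{proposition}\label{prop:trace1}
For every stationary $k$-varifold $V$ and every $a\in\R$,
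\begin{align*}
\tr_aQ=-\int e^{2af}\Big[&\,m(1-a)\tr_\pi P+k\tr_{\pi^\perp}P+\frac{kma}2e^{-2f}\\
&+\frac k2(ma-2)|\theta^\perp|^2+\frac{ma}2(2a+k-2)|\theta^\top|^2\Big]\,dV .
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq:hessf},
\[
\dv_\pi(e^{2af}\theta)=e^{2af}\Big[\frac k2e^{-2f}+\frac k2|\theta^\perp|^2+\Big(2a-1+\frac k2\Big)|\theta^\top|^2-\tr_\pi P\Big].
\]
This function has integral zero, because $V$ is stationary. Subtract $2k-2+ma$ times this function from $\tr_aq^\pi$, use Lemma~\ref{lem:pointwise}, and integrate.
\end{proof}

For the second family the trace involves only the curvature, and not the function $f$. We adapt the trace formula for submanifolds of Euclidean space (see \cite{LS,HW}) to an embedding of $TM$ in a trivial bundle. The map $\tau$ in the proof is, up to normalization, Epstein's envelope of horospheres \cite{Epstein}.

\begin{proposition}\label{prop:trace2}
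Let $D=\frac12g-P$. There are smooth vector fields $X_1,X_2,\dots$ on $S^n$ such that, for every hyperplane $\pi$ with unit normal $\nu$,
\begin{equation}\label{eq:trace2}
\sum_\alpha q^\pi(X_\alpha)=|D|^2+|D\nu|^2-2D(\nu,\nu)^2-\Ric(\nu,\nu).
\end{equation}
Here $|D|^2=\tr(D^2)$. Moreover, $\sum_\alpha|q^\pi(X_\alpha)|$ is bounded independently of $\pi$.
\end{proposition}

\begin{proof}
Set $\tau=\frac12\varphi+\psi$ and $\sigma=\frac12\varphi-\psi$. Then $\tau$ maps $S^n$ to $\HH^{n+1}$, the vector $\sigma$ has unit length, and $T_{\tau}\HH^{n+1}=d\varphi(TS^n)\oplus\R\sigma$ orthogonally. By Lemma~\ref{lem:structure},
\begin{equation}\label{eq:tau}
d\tau=d\varphi\circ D,\qquad\Hess\varphi=D\,\tau+(D-g)\,\sigma .
\end{equation}
With $F$ as in Lemma~\ref{lem:hilbert}, define linear isometric embeddings $\iota_p=dF_{\tau(p)}\circ d\varphi_p\colon T_pS^n\to\mathcal H$. Let $B(Y,Z)=\partial_Y(\iota Z)-\iota(\nabla_YZ)$, a tensor which need not be symmetric. From \eqref{eq:tau},
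\begin{equation}\label{eq:B}
B(Y,Z)=\big(D(Y,Z)-\ip YZ\big)\,dF(\sigma)+A_F\big(d\varphi(DY),d\varphi(Z)\big).
\end{equation}
The two summands are orthogonal to each other and to the image of $\iota$. So $\nabla$ is the connection induced on $TS^n$ by the flat connection of the trivial bundle, and the Gauss equation for subbundles gives
\begin{equation}\label{eq:gauss}
R(Y,Z,Y,Z)=\ip{B(Y,Y)}{B(Z,Z)}-\ip{B(Y,Z)}{B(Z,Y)}.
\end{equation}

Let $\{e_\alpha\}$ be an orthonormal basis of $\mathcal H$, and define $X_\alpha$ by $\ip{X_\alpha}Z=\ip{e_\alpha}{\iota Z}$. Then
\[
\sum_\alpha\ip{X_\alpha}Z^2=|Z|^2,\qquad\ip{\nabla_YX_\alpha}Z=\ip{e_\alpha}{B(Y,Z)}.
\]
In particular $\sum_\alpha(|X_\alpha|^2+|\nabla X_\alpha|^2)=n+|B|^2$, which proves the last assertion. By \eqref{eq:q}, Parseval's identity and \eqref{eq:gauss},
\begin{align*}
\sum_\alpha q^\pi(X_\alpha)&=\sum_i|B(E_i,\nu)|^2+\sum_{i\ne j}K(E_i,E_j)-\sum_i\Ric(E_i,E_i)\\
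&=\sum_i|B(E_i,\nu)|^2-\Ric(\nu,\nu).
\end{align*}
Finally, \eqref{eq:B} and Lemma~\ref{lem:hilbert} give $|B(E_i,\nu)|^2=|DE_i|^2+2D(E_i,\nu)^2$. Summing over $i$ yields \eqref{eq:trace2}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We begin with codimension at least two.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $V$ be a stationary $k$-varifold. By Proposition~\ref{prop:trace1}, $\tr_aQ<0$, and so $V$ is unstable, as soon as
\[
ma\ge2,\qquad 2a+k\ge2,\qquad C_a:=m(1-a)\tr_\pi P+k\tr_{\pi^\perp}P\ge0\quad\text{for all }\pi .
\]
The second condition follows from the first if $k\ge2$, and it means $a\ge\frac12$ if $k=1$.

In case (i), take $a=1$. Then $C_a=k\tr_{\pi^\perp}P\ge0$.

In case (ii), take $a=\frac{2m-2}{k+2m-2}$. Since $\tr_{\pi^\perp}\Ric=m\tr_\pi P+(k+2m-2)\tr_{\pi^\perp}P$, we have $C_a=\frac k{k+2m-2}\tr_{\pi^\perp}\Ric\ge0$. The inequality $ma\ge2$ is equivalent to $k\le(m-1)(m-2)$, and $a\ge\frac23$ if $k=1$.

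In case (iii), take $a=1-\frac km$. Then $C_a=k\tr P\ge0$ and $ma=n-2k\ge2$. If $k=1$, then $m\ge3$ and $a\ge\frac23$.
\end{proof}

To use Proposition~\ref{prop:trace2} we need an algebraic estimate.

\begin{lemma}\label{lem:algebra}
If $\delta\le K\le1$ for some $\delta>0$, then the right-hand side of \eqref{eq:trace2} is at most $(n-1)\big(\frac14(1-\delta)^2-\delta\big)$.
\end{lemma}

\begin{proof}
Set $k=n-1\ge2$ and $\varepsilon=1-\delta$. Let $\mu_1\le\dots\le\mu_n$ be the eigenvalues of $D$. Since $K(X,Y)=1-D(X,X)-D(Y,Y)$ for orthonormal $X,Y$, the sum of any two of them lies in $[0,\varepsilon]$. Put $b=\max\{\mu_n,\varepsilon/2\}$ and $c=\varepsilon-b$. As $n\ge3$,
\[
|\mu_1|\le\mu_2\le\mu_{n-1}\le c\le\varepsilon/2,\qquad 0\le\mu_n\le b .
\]
Let $d=D(\nu,\nu)\in[-c,b]$. Then $\Ric(\nu,\nu)=k-\tr D-(k-1)d$. The inequality $(D-\mu_1)(b-D)\ge0$ gives $|D\nu|^2\le bd+\mu_1(d-b)$. So the right-hand side $\Phi$ of \eqref{eq:trace2} satisfies
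\[
\Phi\le\mu_1^2+\mu_1(1+d-b)+\sum_{\alpha=2}^n(\mu_\alpha^2+\mu_\alpha)+bd-2d^2+(k-1)d-k .
\]
Here $1+d-b\ge1-c-b=\delta>0$. The bound therefore persists if we replace $\mu_1,\dots,\mu_{n-1}$ by $c$ and $\mu_n$ by $b$. Writing $d=b-t$ with $t\ge0$, we obtain
\begin{align*}
\Phi&\le k(c^2-\delta)+(3\varepsilon-4c-k+1)t-2t^2\\
&\le k(c^2-\delta)+\tfrac18(3\varepsilon-1-4c)_+^2\le k\Big(c^2+\tfrac1{16}(3\varepsilon-1-4c)_+^2-\delta\Big),
\end{align*}
where both of the last two steps use $k\ge2$. Since $3\varepsilon-1\le2\varepsilon$ and $0\le c\le\varepsilon/2$,
\[
c^2+\tfrac1{16}(3\varepsilon-1-4c)_+^2\le c^2+\Big(\frac\varepsilon2-c\Big)^2\le\frac{\varepsilon^2}4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) If $K\ge0$, any two eigenvalues of $P$ have nonnegative sum by Proposition~\ref{prop:conf}(iii). Hence so do any $m\ge2$ of them, and Theorem~\ref{thm:weak}(i) applies.

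The hypotheses of (ii) and (iii) each imply $K\ge0$. It remains to consider a stationary varifold $V$ of dimension $k=n-1$.

(ii) For orthonormal $X,Y,Z$ we have $2P(X,X)=K(X,Y)+K(X,Z)-K(Y,Z)$. So pointwise $\frac12$-pinching does imply $P\ge0$. If $P\ge0$, we may assume that $|\theta|<e^{-f}$, by Proposition~\ref{prop:gauge}. Proposition~\ref{prop:trace1} with $a=m=1$ then gives
\[
\tr_1Q=-k\int e^{2f}\Big[P(\nu,\nu)+\tfrac12\big(e^{-2f}-|\theta^\perp|^2+|\theta^\top|^2\big)\Big]\,dV<0,
\]
where $\nu$ is a unit normal to $\pi$. Thus $V$ is unstable.

(iii) After scaling, $\delta\le K\le1$ for some $\delta\in(3-2\sqrt2,1]$. Such a $\delta$ satisfies $(1-\delta)^2<4\delta$. By Proposition~\ref{prop:trace2}, Lemma~\ref{lem:algebra} and dominated convergence,
\[
\sum_\alpha Q(X_\alpha)=\int\sum_\alpha q^\pi(X_\alpha)\,dV<0 .
\]
Hence $Q(X_\alpha)<0$ for some $\alpha$.
\end{proof}

\section{Stable cycles in pointwise pinched spheres}\label{sec:counter}

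Let $\gamma_1,\dots,\gamma_\ell$ be distinct simple closed geodesics in a compact manifold $(M,g)$, parametrized by arclength. They meet in finitely many points. Their sum is a stationary integral $1$-cycle, for which \eqref{eq:q} becomes
\begin{equation}\label{eq:Qgeo}
Q(X)=\sum_j\int_{\gamma_j}\big(|N_j'|^2-R(N_j,\gamma_j',N_j,\gamma_j')\big),
\end{equation}
where $N_j$ is the component of $X$ normal to $\gamma_j$.

Call a tuple $N=(N_1,\dots,N_\ell)$ of continuous normal fields \emph{compatible} if, at each intersection point $p$, there is a single vector of $T_pM$ whose component normal to $\gamma_j$ is $N_j(p)$ for every $\gamma_j$ through $p$. The tuples in \eqref{eq:Qgeo} are compatible. Call the family of geodesics \emph{rigid} if the only compatible tuple of parallel normal fields is zero.

We shall use logarithmic cut-off functions. For every $\rho\in(0,1)$ there is a smooth function $\eta_\rho\colon[0,\infty)\to[0,1]$ such that
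\begin{equation}\label{eq:cutoff}
\eta_\rho=1\text{ near }0,\qquad\eta_\rho=0\text{ on }[\rho,\infty),\qquad s|\eta_\rho'(s)|+s^2|\eta_\rho''(s)|\le\rho .
\end{equation}
To obtain it, compose a fixed smooth step function with a small multiple of $\log(s/\rho)$. The deformation in the next proof is an instance of the local flexibility principle of Gromov and B\"ar--Hanke \cite{BH}, but we verify it directly.

\begin{proposition}\label{prop:flatten}
Suppose that $g$ is pointwise $\delta$-pinched and that $\gamma_1,\dots,\gamma_\ell$ is rigid. Then there is a pointwise $\delta$-pinched metric $\bar g$ for which the $\gamma_j$ are geodesics and their sum is stable. In fact, $Q(X)>0$ unless $X$ is tangent to every $\gamma_j$.
\end{proposition}

\begin{proof}
Write $\|N\|=\max_j\sup|N_j|$. There is $c>0$ such that every smooth compatible tuple satisfies
\begin{equation}\label{eq:poincare}
\sum_j\int_{\gamma_j}|N_j'|^2\ge2c\|N\|^2 .
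\end{equation}
Otherwise there would be compatible tuples with $\|N\|=1$ and left-hand side tending to zero. By the Arzel\`a--Ascoli theorem, a subsequence would converge uniformly to a nonzero compatible parallel tuple, contradicting rigidity.

On each $\gamma_j$ choose a smooth function $\zeta_j\ge0$ vanishing near the intersection points. Take it very large outside a set of small length, so that
\begin{equation}\label{eq:small}
(\max K)\sum_j\int_{\gamma_j}e^{-\zeta_j}\le c .
\end{equation}
These functions are now fixed. Implied constants below may depend on them, but not on $\rho$.

Let $(t,y)$ be Fermi coordinates along $\gamma_j$, defined by a parallel normal frame. The flat metric $\hat g=dt^2+|dy|^2$ is well defined on a whole tubular neighbourhood, because the holonomy acts on $y$ by a constant orthogonal matrix. The tensor $h=g-\hat g$ satisfies $h=O(|y|^2)$ and $\partial h=O(|y|)$. For small $\rho$, the tubes $\{t\in\operatorname{supp}\zeta_j,\ |y|\le\rho\}$ are pairwise disjoint, and each meets only its own geodesic. On the $j$-th tube set
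\[
\bar g=\hat g+\chi h,\qquad\chi(t,y)=\exp\big(-\zeta_j(t)\eta_\rho(|y|)\big)\in(0,1],
\]
and set $\bar g=g$ elsewhere. This is a smooth metric, being a convex combination of $g$ and $\hat g$.

By \eqref{eq:cutoff}, for $0<|y|\le\rho$ we have $\partial\chi=\chi\,O(\rho/|y|)$ and $\partial^2\chi=\chi\,O(\rho/|y|^2)$. Consequently, on the tubes,
\[
\bar g=g+O(\rho^2),\qquad\partial\bar g=\chi\,O(\rho),\qquad\partial^2\bar g=\chi\big(\partial^2g+O(\rho)\big).
\]
The $(0,4)$ curvature tensor is a constant-coefficient linear expression in the second derivatives of the metric, plus terms quadratic in the first derivatives. Hence $\bar K=\chi\big(K+O(\rho)\big)$, uniformly over all two-planes. The factor $\chi$ depends only on the point, and the pinching of $g$ is strict on the compact manifold $M$. So $\bar g$ is pointwise $\delta$-pinched for small $\rho$.

Along $\gamma_j$ the two metrics agree to first order, and $\bar R=e^{-\zeta_j}R$. Thus the $\gamma_j$ remain geodesics, and \eqref{eq:poincare} still holds. By \eqref{eq:Qgeo} and \eqref{eq:small}, the second variation for $\bar g$ satisfies $Q(X)\ge c\|N\|^2$.
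\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Proposition~\ref{prop:flatten}, it suffices to find rigid families for metrics whose curvature is arbitrarily close to $1$.

We first describe how to twist the holonomy of the great circle $\gamma=S^n\cap\Pi$, where $\Pi$ is a two-plane and $n\ge3$. Use the coordinates $\big(\sqrt{1-|y|^2}\,(\cos t,\sin t),y\big)\in\Pi\oplus\Pi^\perp$. Let $\Lambda$ be a skew-symmetric endomorphism of $\Pi^\perp$. Let $\beta$ be a smooth function supported in a small ball centred on $\gamma$, with $\int\beta(t,0)\,dt=1$. The metrics
\[
g_\varepsilon=g_0+2\varepsilon\beta\,(\Lambda y\cdot dy)\,dt=dt^2+|dy+\varepsilon\beta(t,0)\Lambda y\,dt|^2+O(|y|^2)
\]
converge smoothly to $g_0$ as $\varepsilon\to0$. The curve $\gamma$ is a geodesic of $g_\varepsilon$, and a normal field $N(t)\in\Pi^\perp$ is parallel if and only if $dN/dt=-\varepsilon\beta(t,0)\Lambda N$. The holonomy is $\exp(-\varepsilon\Lambda)$. So for small $\varepsilon>0$, the parallel normal fields on $\gamma$ are exactly the constant vectors in $\ker\Lambda$.

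\emph{The case of odd $n$.} Here $\Pi^\perp$ has even dimension, so we can take $\Lambda$ invertible. Then $\gamma$ alone is rigid. Every normal field on $\gamma$ extends to $S^n$, so the resulting geodesic is stable in the usual sense.

\emph{The case of even $n\ge4$.} Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$. Let $\gamma_1$ and $\gamma_2$ be the great circles in the planes spanned by $e_0,e_1$ and by $e_0,e_2$. Twist them in disjoint balls, each missing the other circle, with $\ker\Lambda_1=\R e_3$ and $\ker\Lambda_2=\R e_4$. A parallel pair has the form $(c_1e_3,c_2e_4)$. Compatibility at $e_0$ means that $c_1e_3+s_1e_1=c_2e_4+s_2e_2$ for some $s_1,s_2\in\R$. This forces $c_1=c_2=0$, so the pair is rigid.

\emph{The case $n=2$.} Let $\beta\colon[0,\pi]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\pi$. For $(s,\omega)\in(0,\pi)\times\R/2\pi\mathbb Z$, set
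\[
g_\varepsilon=ds^2+G^2d\omega^2,\qquad G=\big(1+2\varepsilon\beta(s)\cos2\omega\big)\sin s .
\]
Near $s=0$ this is the round metric. Near $s=\pi$ it is the round metric in the polar coordinates $(\pi-s,\bar\omega)$, where $\bar\omega=\omega+\varepsilon\sin2\omega$. Adding the two poles, we obtain a smooth Riemannian two-sphere. Its curvature $-G_{ss}/G$ tends uniformly to $1$ as $\varepsilon\to0$.

Since $\bar\omega(\omega+\pi)=\bar\omega(\omega)+\pi$, opposite meridians join up to form simple closed geodesics. Take the four that contain the meridians $\omega_j=j\pi/4$, for $j=0,1,2,3$. A parallel normal field on the $j$-th one equals $c_jG^{-1}\partial_\omega$ along $\omega=\omega_j$, with $c_j$ constant. Compatibility at the two poles means that
\[
c_j=A\cos\omega_j+B\sin\omega_j=\bar A\cos\bar\omega_j+\bar B\sin\bar\omega_j
\]
for some constants $A,B,\bar A,\bar B$, where $(\bar\omega_0,\dots,\bar\omega_3)=(0,\frac\pi4+\varepsilon,\frac\pi2,\frac{3\pi}4-\varepsilon)$. The equations for $j=0,2$ give $A=\bar A$ and $B=\bar B$. The sum and the difference of those for $j=1,3$ give
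\[
B\sin\tfrac\pi4=B\sin\big(\tfrac\pi4+\varepsilon\big),\qquad A\cos\tfrac\pi4=A\cos\big(\tfrac\pi4+\varepsilon\big).
\]
Hence $A=B=0$ for small $\varepsilon>0$, and the family is rigid.
\end{proof}

\begin{remark}\label{rem:scal}
The same cut-off shows that Theorem~\ref{thm:weak}(iii) fails for $\frac n2<k<n$. Write points of $S^n$ as $(x,y)\in\R^{k+1}\times\R^m$. Choose $\lambda$ with $1<\lambda<\frac n{2m}$, and let $g=e^{2f}g_0$ with $f=\frac\lambda2\eta_\rho(|y|)|y|^2$. By Proposition~\ref{prop:conf}(ii) and \eqref{eq:cutoff},
\[
P=\tfrac12g_0-\lambda\eta_\rho(|y|)\,|dy|^2+O(\rho).
\]
So $\tr_{g_0}P\ge\frac n2-\lambda m-O(\rho)$, and $g$ has positive scalar curvature for small $\rho$. The sphere $S^k=\{y=0\}$ is totally geodesic. Every plane spanned by a tangent and a normal vector to it has curvature $1-\lambda<0$. Therefore $S^k$ is stable.
\end{remark}

\end{document}
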